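\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Fl{\mathrm{Fl}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Degree two generation for Hessenberg varieties]
{A short proof of the double lollipop criterion for regular semisimple
Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda and Sato proved that a connected regular semisimple Hessenberg variety
has cohomology ring generated in degree two exactly when its Hessenberg
function is a double lollipop. We give a short proof of their theorem.
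Restriction to the fixed components of a circle action reduces the necessity
to the two Hessenberg functions $(3,4,4,4)$ and $(2,4,4,5,5)$. The same
restriction rules out both of them by a dimension count in $H^2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\Fl(n)$ be the variety of complete flags
$V_\bullet=(0=V_0\subset V_1\subset\dots\subset V_n=\C^n)$.
Let $h\colon[n]\to[n]$ be a Hessenberg function, that is, a weakly increasing
function with $h(j)\ge j$ for all $j$. We record it as $(h(1),\dots,h(n))$.
Together with an $n\times n$ matrix $S$ having $n$ distinct eigenvalues, it
defines the regular semisimple Hessenberg variety
\[
X(h)=\Hess(S,h)=\{V_\bullet\in\Fl(n)\mid SV_j\subset V_{h(j)}
\text{ for all }j\in[n]\}.
\]

De Mari, Procesi and Shayman \cite{DPS} showed that these varieties are smooth
and found their Betti numbers. The multiplication in $H^*(X(h))$ is much less
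well understood. Classes of degree two generate this ring for the flag variety,
where $h=(n,\dots,n)$, and for the permutohedral variety, where
$h=(2,3,\dots,n,n)$. The computation of Abe, Horiguchi and Masuda \cite{AHM}
for $h=(h(1),n,\dots,n)$ shows that they do not always do so.
Masuda and Sato found the exact condition.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{thm:main}
Let $n\ge2$, and let $h$ be a Hessenberg function with $h(j)>j$ for all $j<n$.
The ring $H^*(X(h);\Z)$ is generated in degree two if and only if there are
integers $1\le a<b\le n$ such that
\begin{equation}\label{eq:h}
h(j)=\begin{cases}
a+1&(1\le j\le a),\\
j+1&(a<j<b),\\
n&(b\le j\le n).
\end{cases}
\end{equation}
\end{theorem}

The functions \eqref{eq:h} are called double lollipops. For later work on
their varieties, see \cite{HMSZ} on the Poincar\'e polynomial and \cite{CP} on
the symmetric group action in the case of a single lollipop.

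The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite{MS}, and most of it concerns the necessity of \eqref{eq:h}. Masuda and
Sato restrict cohomology to the minimum and the maximum of the moment map of a
circle action. This lets them delete the first or the last index of $h$, and
leaves three infinite families to be excluded. Two of these are covered by
\cite{AHM}. For the third, they solve a recurrence for the low Betti numbers
and bound the Hilbert series of the subring generated by $H^2$. The bound uses
the GKM generators of $H^2$ from \cite{AMS} and the presentation of the
invariant subring from \cite{AHHM}.

We use the same circle action, but also its \emph{intermediate} fixed
components. Restriction to these need not be surjective. It is surjective,
however, whenever the cohomology is generated in degree two. This general fact
is due to Masuda and Panov \cite[Lemma 2.3]{MP}, and its rational version takes
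a few lines to prove. We apply it twice. First, it lets us delete interior
indices of $h$, so that the three families shrink to the two functions
$(3,4,4,4)$ and $(2,4,4,5,5)$. Second, it excludes these two, since each has a
fixed component onto which restriction already fails to be surjective in
degree two. No product of cohomology classes has to be computed, and the only
results on Hessenberg varieties that we quote are the basic ones of \cite{DPS}.

\begin{remark}
\begin{enumerate}
\item We prove necessity over $\Q$ and sufficiency over $\Z$, so the theorem
holds with either choice of coefficients.
\item Our reduction is one to forbidden induced subgraphs. A reduction of this
kind was used for a different property, the equivariant formality of manifolds
of isospectral matrices, in \cite{AB,AS}.
\item For sufficiency we keep the fibration over a toric variety from
\cite[Section 4]{MS}, which rests on an idea of Lin \cite{Lin}. Our only change
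there is to replace a computation with Pl\"ucker coordinates by a check that
the torus acts effectively.
\end{enumerate}
\end{remark}

Section~\ref{sec:prelim} recalls the facts from \cite{DPS} and describes the
fixed set of the circle. Necessity is proved in Section~\ref{sec:nec} and
sufficiency in Section~\ref{sec:suf}.

\section{Regular semisimple Hessenberg varieties}\label{sec:prelim}

After conjugation, we may take $S$ to be diagonal in the standard basis
$e_1,\dots,e_n$. Everything below holds for every such $S$.
Let $G_h$ be the graph on $[n]$ in which $j<i$ are adjacent when $i\le h(j)$.
It is connected exactly when $h(j)>j$ for all $j<n$, and we then call $h$
\emph{connected}.

\begin{theorem}[\cite{DPS}]\label{thm:DPS}
The projective variety $X(h)$ is smooth of complex dimension
$\sum_j(h(j)-j)$, and it is connected if and only if $h$ is connected.
Its Betti number $b_{2k}(X(h))$ is the number of permutations $w$ of $[n]$ for
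which exactly $k$ pairs $j<i\le h(j)$ satisfy $w(j)>w(i)$.
\end{theorem}

For a nonempty subset $I=\{i_1<\dots<i_m\}$ of $[n]$, define a Hessenberg
function $h_I$ on $[m]$ by
\[
h_I(p)=\max\{q\mid i_q\le h(i_p)\}.
\]
Its graph is the subgraph of $G_h$ induced on $I$, with the vertices renumbered
in order. As in \cite{MS}, we write $h^j$ for $h_{[n]\setminus\{j\}}$.

Let the circle $S^1$ act on $\C^n=\C^{n-1}\oplus\C e_n$ by scaling the last
coordinate. This action commutes with $S$, so it induces an action on $X(h)$.

\begin{lemma}\label{lem:fixed}
The fixed set $X(h)^{S^1}$ is the disjoint union of the closed subvarieties
\[
F_j=\{V_\bullet\in X(h)\mid V_{j-1}\subset\C^{n-1},\ e_n\in V_j\}
\qquad(j\in[n]).
\]
Moreover $F_j\cong X(h^j)$, where $X(h^j)$ is formed with $S'=S|_{\C^{n-1}}$.
\end{lemma}

\begin{proof}
A subspace is $S^1$-invariant if and only if it lies in $\C^{n-1}$ or contains
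$e_n$. This gives the first assertion.

The flags with $V_{j-1}\subset\C^{n-1}$ and $e_n\in V_j$ form a copy of
$\Fl(n-1)$: a basis adapted to $V_\bullet$ is obtained from a basis adapted to
$W_\bullet\in\Fl(n-1)$ by inserting $e_n$ in position $j$. Let $A$ be the matrix
of $S$ in this basis. Then $V_\bullet\in X(h)$ means that $A_{ik}=0$ whenever
$i>h(k)$. The $j$-th row and column of $A$ vanish off the diagonal, and deleting
them leaves the matrix of $S'$ in the basis adapted to $W_\bullet$. Hence
$V_\bullet\in X(h)$ if and only if $W_\bullet\in X(h^j)$.
\end{proof}

\section{Necessity}\label{sec:nec}

Throughout this section, cohomology has rational coefficients unless others
are shown.

\subsection{Restriction to fixed components}

The next lemma is the rational form of \cite[Lemma 2.3]{MP}, whose argument is
in turn modeled on \cite[Theorem VII.3.1]{Bre}. We include the proof. It uses
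the localization theorem: for a smooth circle action on a closed manifold $M$,
the restriction $H^*_{S^1}(M)\to H^*_{S^1}(M^{S^1})$ becomes an isomorphism
after inverting the generator $t$ of $H^*(BS^1)=\Q[t]$; see
\cite[Chapter III]{Hsi}.

\begin{lemma}\label{lem:surj}
Let $S^1$ act smoothly on a closed connected manifold $M$, and let $F$ be a
connected component of $M^{S^1}$. If $H^*(M)$ is generated in degree two, then
the restriction $H^*(M)\to H^*(F)$ is surjective. In particular, $H^*(F)$ is
generated in degree two.
\end{lemma}

\begin{proof}
Let $R\subset H^*(F)$ be the image, and let $u_1,\dots,u_r$ be a basis of
$H^2(M)$. Since $H^{\mathrm{odd}}(M)=0$, the Serre spectral sequence of the
Borel fibration collapses. So the $u_i$ lift to classes
$\tilde u_i\in H^2_{S^1}(M)$, and these generate $H^*_{S^1}(M)$ as a
$\Q[t]$-algebra. As $F$ is connected, the restriction of $\tilde u_i$ to
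$H^*_{S^1}(F)=H^*(F)[t]$ is $u_i|_F+\lambda_it$ with $\lambda_i\in\Q$.
Thus all of $H^*_{S^1}(M)$ restricts into $R[t]$.

Now let $\alpha\in H^*(F)$. By localization, $t^N\alpha$ is the restriction of
a class in $H^*_{S^1}(M)$ for some $N\ge0$. Then $t^N\alpha\in R[t]$, which
means that $\alpha\in R$.
\end{proof}

\begin{corollary}\label{cor:induced}
Suppose that $h$ and $h_I$ are connected. If $H^*(X(h))$ is generated in degree
two, then the same is true of $H^*(X(h_I))$.
\end{corollary}

\begin{proof}
Since $G_h$ is connected, we can enlarge $I$ to $[n]$ one vertex at a time,
always adding a neighbor of a vertex already present. All the intermediate
induced subgraphs are connected, so it is enough to treat
$I=[n]\setminus\{j\}$. In that case $F_j\cong X(h_I)$ is a connected component
of $X(h)^{S^1}$ by Theorem~\ref{thm:DPS} and Lemma~\ref{lem:fixed}, and
Lemma~\ref{lem:surj} applies.
\end{proof}

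\begin{proposition}\label{prop:two}
If $h$ is connected and is not of the form \eqref{eq:h}, then $h_I=(3,4,4,4)$
or $h_I=(2,4,4,5,5)$ for some $I\subset[n]$.
\end{proposition}

\begin{proof}
If $j+2\le h(j)<h(j+1)$ for some $j$, then $I=\{j,\,j+1,\,h(j),\,h(j)+1\}$ gives
$h_I=(3,4,4,4)$.

Otherwise, $h(j)<h(j+1)$ always implies $h(j)=j+1$. Let $c_1<\dots<c_r=n$ be the
values of $h$, and put $c_0=1$. For $1\le k<r$, the largest $j$ with $h(j)=c_k$
is then $c_k-1$. Therefore
\[
h(j)=c_k\qquad(c_{k-1}\le j<c_k,\ 1\le k\le r).
\]
We have $r\ge2$, since $r=1$ gives \eqref{eq:h} with $(a,b)=(n-1,n)$. If
$c_k=c_{k-1}+1$ for all $1<k<r$, then \eqref{eq:h} holds with
$(a,b)=(c_1-1,c_{r-1})$. So $c_k\ge c_{k-1}+2$ for some $1<k<r$, and
\[
I=\{c_{k-1}-1,\ c_{k-1},\ c_{k-1}+1,\ c_k,\ c_k+1\}
\]
gives $h_I=(2,4,4,5,5)$.
\end{proof}

\subsection{The cases $h=(3,4,4,4)$ and $h=(2,4,4,5,5)$}

The graphs of these functions are known as the diamond and the bull. Each
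becomes a path when the white vertex in Figure~\ref{fig:graphs} is deleted.
We shall restrict to the corresponding fixed component.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  blk/.style={circle,draw,fill=black,inner sep=1.7pt},
  wht/.style={circle,draw,fill=white,inner sep=1.7pt}]
\node[blk,label=below:$1$] (a1) at (0,0) {};
\node[wht,label=above:$2$] (a2) at (1.2,0.9) {};
\node[blk,label=below:$3$] (a3) at (1.2,0) {};
\node[blk,label=below:$4$] (a4) at (2.4,0) {};
\draw (a1)--(a3)--(a4)--(a2)--(a1) (a2)--(a3);
\node[blk,label=below:$1$] (b1) at (4.6,0) {};
\node[blk,label=below:$2$] (b2) at (5.8,0) {};
\node[wht,label=above:$3$] (b3) at (6.4,0.9) {};
\node[blk,label=below:$4$] (b4) at (7,0) {};
\node[blk,label=below:$5$] (b5) at (8.2,0) {};
\draw (b1)--(b2)--(b4)--(b5) (b2)--(b3)--(b4);
\end{tikzpicture}
\caption{The graphs $G_h$ for $h=(3,4,4,4)$ and $h=(2,4,4,5,5)$.}
\label{fig:graphs}
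\end{figure}

Four second Betti numbers are needed. A permutation other than the identity
has a descent $w(j)>w(j+1)$. So for connected $h$, Theorem~\ref{thm:DPS} says
that $b_2(X(h))$ counts the permutations with exactly one descent that satisfy
$w(j)<w(i)$ whenever $j+2\le i\le h(j)$. They are listed below, grouped by the
position of the descent.
\[
\begin{array}{c|l|c}
h&\text{permutations}&b_2(X(h))\\ \hline
(2,3,3)&213,\ 312;\quad 132,\ 231&4\\[2pt]
(3,4,4,4)&2134;\quad 1324;\quad 1243&3\\[2pt]
(2,3,4,4)&2134,\ 3124,\ 4123;\quad 1324,\ 1423,\ 2314,\ 2413,\ 3412;&11\\
&1243,\ 1342,\ 2341&\\[2pt]
(2,4,4,5,5)&21345,\ 31245,\ 41235,\ 51234;\quad 13245,\ 23145;&12\\
&12435,\ 12534;\quad 12354,\ 12453,\ 13452,\ 23451&
\end{array}
\]

\begin{proposition}\label{prop:small}
For $h=(3,4,4,4)$ and for $h=(2,4,4,5,5)$, the ring $H^*(X(h))$ is not
generated in degree two.
\end{proposition}

\begin{proof}
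By Lemma~\ref{lem:surj}, it suffices to find a connected $F_j$ for which
$H^2(X(h))\to H^2(F_j)$ is not surjective.

For $h=(3,4,4,4)$, take $F_2\cong X((2,3,3))$. The source has dimension $3$ and
the target has dimension $4$.

For $h=(2,4,4,5,5)$, take $F_3\cong X((2,3,4,4))$. The source has dimension
$12$ and the target has dimension $11$, so it is enough to find two independent
classes in the kernel. The variety $X(h)$ has dimension $5$, while
$F_1\cong X((3,3,4,4))$ and $F_5\cong X((2,4,4,4))$ have dimension $4$. Thus
$F_1$ and $F_5$ are divisors. They are disjoint from $F_3$, so their classes
$[F_1],[F_5]\in H^2(X(h))$ lie in the kernel.

To see that these classes are independent, consider the curve $C\cong\C P^1$ in
$X(h)$ that consists of the flags
\[
V_1\subset\langle e_4,e_5\rangle\subset\langle e_3,e_4,e_5\rangle
\subset\langle e_2,e_3,e_4,e_5\rangle\subset\C^5 .
\]
It meets $F_1=\{V_1=\C e_5\}$ in a single point and misses $F_5=\{V_4=\C^4\}$.
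Hence $[F_1]\cdot C>0$ and $[F_5]\cdot C=0$. Finally $[F_5]\ne0$, because $F_5$
has positive degree in a projective embedding of $X(h)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
If $H^*(X(h);\Z)$ is generated in degree two, so is $H^*(X(h);\Q)$. By
Corollary~\ref{cor:induced} and Proposition~\ref{prop:small}, no $h_I$ equals
$(3,4,4,4)$ or $(2,4,4,5,5)$. By Proposition~\ref{prop:two}, $h$ has the form
\eqref{eq:h}.
\end{proof}

\section{Sufficiency}\label{sec:suf}

Let $h$ be given by \eqref{eq:h}. Following \cite{MS}, consider the projective
variety of partial flags
\[
Y=\{(V_a\subset V_{a+1}\subset\dots\subset V_b\subset\C^n)\mid
\dim V_k=k,\ \ SV_k\subset V_{k+1}\text{ for }a\le k<b\}.
\]
In the definition of $X(h)$, the conditions for $j<a$ follow from
$SV_a\subset V_{a+1}$, and those for $j\ge b$ are vacuous. A point of $X(h)$ is
therefore a point of $Y$ together with arbitrary complete flags in $V_a$ and in
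$\C^n/V_b$. So $X(h)\to Y$ is a tower of projectivizations of vector bundles,
and it is Zariski locally trivial with fiber $\Fl(a)\times\Fl(n-b)$.

\begin{lemma}\label{lem:toric}
The variety $Y$ is smooth, projective and toric.
\end{lemma}

\begin{proof}
By local triviality and Theorem~\ref{thm:DPS}, $Y$ is smooth and connected, of
dimension
\[
\binom{a+1}{2}+(b-a-1)+\binom{n-b+1}{2}-\binom a2-\binom{n-b}{2}=n-1 .
\]
The diagonal torus $T=(\C^*)^n$ commutes with $S$, so it acts on $Y$.

We claim that only the scalars act trivially. Given $p\ne q$, choose a flag of
coordinate subspaces with $V_{a+1}=V_{a-1}\oplus\langle e_p,e_q\rangle$, and
replace $V_a$ by $V_{a-1}\oplus\langle e_p+e_q\rangle$. Then $(V_a,\dots,V_b)$
lies in $Y$, because $V_{a+1},\dots,V_b$ are $S$-invariant. An element $g\in T$
fixes this point only if $g_p=g_q$, which proves the claim.

The Pl\"ucker and Segre maps embed $Y$ in a projective space on which $T$ acts
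diagonally. As $Y$ is irreducible, it has a point $y$ at which every homogeneous
coordinate that is not identically zero on $Y$ is nonzero. An element of $T$
fixing $y$ scales all these coordinates by the same factor, so it acts trivially
on $Y$ and is a scalar. The orbit of $y$ is thus a copy of the
$(n-1)$-dimensional torus $T/\C^*$, and hence is open and dense in $Y$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
By the Danilov--Jurkiewicz theorem \cite[Section 5.2]{Ful}, the integral
cohomology ring of a smooth projective toric variety is generated by the classes
of its invariant divisors. So $H^*(Y;\Z)$ is generated in degree two. For a
complex vector bundle $E\to B$, the Leray--Hirsch theorem shows that
$H^*(\mathbb P(E);\Z)$ is generated as an $H^*(B;\Z)$-algebra by the first Chern
class of the tautological line bundle. Applying this at each step of the tower
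$X(h)\to Y$, we find that $H^*(X(h);\Z)$ is generated in degree two.
\end{proof}

\end{document}
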